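\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\dimM}{\dim_{\mathrm M}}
\newcommand{\dimqA}{\dim_{\mathrm{qA}}}
\newcommand{\dimAt}{\overline{\dim}_{\mathrm A,\theta}\,}

\begin{document}

\title[Restricted dilation sets: a short proof]
{Spherical maximal functions on Heisenberg groups:
A short proof for restricted dilation sets}
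\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roos, Seeger and Srivastava found essentially sharp $L^p\to L^q$ bounds
for the maximal function of the horizontal spherical means on $\bbH^n$,
$n\ge2$, with radii in a set $E\subset[1,2]$. We give a short proof of
their theorem, including the endpoint estimates and the necessary
conditions. Fourier integral operators with fold singularities and
stationary phase in several variables are replaced by a Gaussian
integral, van der Corput's lemma on the line, and the formula for the
projection of a sphere onto a plane.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the $L^p$-improving theorem of
Roos, Seeger and Srivastava \cite{RSS} for spherical maximal operators
with restricted dilation sets. We write the Heisenberg group as
$\bbH^n=\R^{2n}\times\R$, with multiplication
\[
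(x,u)\cdot(y,v)=(x+y,\,u+v+x^\intercal Jy).
\]
Here $J$ may be any invertible real matrix with $J^\intercal=-J$. With
$\mu$ the uniform probability measure on $S^{2n-1}$, the spherical means
of Nevo and Thangavelu \cite{NeT} and their maximal function over a
nonempty set $E\subset[1,2]$ are
\[
f*\mu_t(x,u)=\int f(x-t\omega,\,u-t\,x^\intercal J\omega)\,d\mu(\omega),
\qquad M_Ef=\sup_{t\in E}|f*\mu_t|.
\]

For $n\ge2$ the optimal $L^p$ range for the supremum over all $t>0$ is
due to M\"uller and Seeger \cite{MS} and to Narayanan and Thangavelu
\cite{NaT}. The study of $L^p\to L^q$ bounds for $M_{[1,2]}$ began with
Bagchi, Hait, Roncal and Thangavelu \cite{BHRT}, and the essentially
sharp range was found in \cite{RSS0}. General sets $E$ were treated in
\cite{RSS}, after the Euclidean work \cite{AHRS,RS}. The answer involves
two dimensions of $E$.

Let $N(E,\delta)$ be the least cardinality of a cover of $E$ by
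intervals of length $\delta$. Throughout, $0<\delta\le1$ and $I$ denotes
a subinterval of $[1,2]$. The \emph{Minkowski dimension} $\dimM E$ is
the infimum of all $\alpha$ with $N(E,\delta)\lc\delta^{-\alpha}$. For
$0\le\theta<1$, the upper \emph{Assouad spectrum} $\dimAt E$ is the
infimum of all $\alpha$ such that
\[
N(E\cap I,\delta)\lc(|I|/\delta)^\alpha
\quad\text{whenever } |I|\ge\delta^\theta .
\]
Its supremum over $\theta<1$ is the \emph{quasi-Assouad dimension}
$\dimqA E$. If $\beta=\dimM E$ and $\gamma=\dimqA E$, then
$0\le\beta\le\gamma\le1$. Following \cite{RS}, we call $E$
\emph{quasi-Assouad regular} if $\gamma=0$, or if $\dimAt E=\gamma$ for
$1-\beta/\gamma<\theta<1$.

Write $\cR(\beta,\gamma)$ for the convex hull of the points
\begin{gather*}
Q_1=(0,0),\qquad
Q_{2,\beta}=\big(\tfrac{2n-1}{2n-1+\beta},\tfrac{2n-1}{2n-1+\beta}\big),\\
Q_{3,\beta}=\big(\tfrac{2n+1-\beta}{2n+3-\beta},\tfrac{2}{2n+3-\beta}\big),
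\qquad
Q_{4,\gamma}=\big(\tfrac{n(2n+1)}{2n^2+3n+2\gamma},
\tfrac{2n}{2n^2+3n+2\gamma}\big).
\end{gather*}

\begin{figure}[ht]
\begin{tikzpicture}[scale=5]
\draw[->] (0,0)--(1.1,0) node[below]{$\frac1p$};
\draw[->] (0,0)--(0,1.05) node[left]{$\frac1q$};
\filldraw[fill=black!12]
 (0,0)--(.857,.857)--(.692,.308)--(.625,.25)--cycle;
\draw[dashed] (1,1)--(.857,.857);
\draw[dashed] (.5,.5)--(1,0)--(.5,.333);
\foreach \x/\y in {0/0,1/1,1/0,.5/.5,.5/.333}
 \fill (\x,\y) circle (.01);
\node[left] at (0,0) {$Q_1$};
\node[right] at (.857,.84) {$Q_{2,\beta}$};
\node[right] at (.7,.33) {$Q_{3,\beta}$};
\node[below] at (.6,.23) {$Q_{4,\gamma}$};
\end{tikzpicture}
\caption{The region $\cR(\frac12,1)$ for $n=2$. The dots mark the five
estimates interpolated in \S\ref{sec:basic}.}
\end{figure}

\begin{thm}[\cite{RSS}]\label{thm:main}
Suppose that $n\ge2$, $\beta=\dimM E$ and $\gamma=\dimqA E$.

(i) If $(\frac1p,\frac1q)$ is an interior point of $\cR(\beta,\gamma)$
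or lies on $[Q_1,Q_{2,\beta})$, then $M_E$ is bounded from
$L^p(\bbH^n)$ to $L^q(\bbH^n)$.

(ii) For quasi-Assouad regular $E$, boundedness fails at every point
$(\frac1p,\frac1q)$ outside $\cR(\beta,\gamma)$.
\end{thm}

The same argument yields the endpoint theorem of \cite{RSS}. Its
hypothesis concerns the Minkowski and Assouad characteristics, which we
combine into the single quantity
\begin{equation}\label{eq:char}
\chi(\delta)=\delta^\beta N(E,\delta)
+\sup_{|I|\ge\delta}(\delta/|I|)^\gamma N(E\cap I,\delta)\ \ge 1.
\end{equation}

\begin{thm}[\cite{RSS}]\label{thm:end}
Suppose that $n\ge2$, $0\le\beta\le\gamma\le1$ and
$\sup_\delta\chi(\delta)<\infty$. Then $M_E$ has restricted weak type
$(p,q)$ at each point $(\frac1p,\frac1q)$ of $\cR(\beta,\gamma)$, and
strong type at each such point other than $Q_{2,\beta}$, $Q_{3,\beta}$,
$Q_{4,\gamma}$.
\end{thm}

We keep the general plan of \cite{AHRS,RSS}: decompose dyadically,
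discretize the radii, apply $TT^*$, and interpolate. The difficulty lies
in two estimates for the dyadic pieces $\cA_r$, and it is these that we
prove differently. We use the squared radius $r=t^2$ as parameter, and
we do not cut the sphere into caps.

The first estimate is the $L^2$ bound for a fixed radius. In \cite{RSS}
it is quoted from \cite{MS}, where it rests on the theory of oscillatory
integral operators with folds \cite{Cuc}. Our pieces become, after a
Fourier transform in $u$, superpositions of twisted convolutions with
Gaussians. These have a common eigenbasis, so only a scalar integral in
one variable has to be estimated.

The second estimate is the decay of the kernel of $\cA_r\cA_s^*$ in
$|r-s|$, which is the main technical part of \cite{RSS}. There it
requires the curvature matrix of a cone, three cases of stationary and
nonstationary phase with rough amplitudes, and an extra separation of
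the radii. We observe that the integrand defining this kernel depends on
$\omega\in S^{2n-1}$ only through $w\cdot\omega$ and $Jw\cdot\omega$,
for one vector $w$. Since $w\perp Jw$, the spherical integral is a
planar integral with weight $(1-|\xi|^2)_+^{n-2}$. Integrating by parts
$n-2$ times gives the required decay.

Apart from Plancherel's theorem and the interpolation theorems of
Riesz--Thorin and Marcinkiewicz, we quote only the three general facts
stated in \S\ref{sec:tools}.

\subsection*{Further remarks}
Our decomposition is a variant of the two-parameter decomposition in
\cite{MS,RSS}; the index $k$ of \cite{RSS} corresponds to our $j+\ell$,
and no stopping at $\ell=k/3$ is needed. A decomposition in the
frequencies dual to $u$ and $t^2$ also appears in the recent preprint of
Li, Song, Wang and Wang \cite{LSWW} on the circular maximal operator on
$\bbH^1$. Lemma \ref{lem:mehler} is a form of Mehler's classical formula
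(see \cite{Th}), and Laguerre expansions were applied to these means,
for the standard matrix $J$, in \cite{NeT,NaT,BHRT}. The projection
formula for the sphere is of Archimedean type, and the same weight
occurs in Koornwinder's product formula for Laguerre polynomials
\cite{Ko}. For strong type versions of the $TT^*$ argument of
\cite{AHRS} in Euclidean settings see \cite{BRRS,LLR}. The survey
\cite{Survey} describes related problems.

\subsection*{Summary of the paper}
\begin{itemize}
\item[--] \S\ref{sec:prelim} introduces the decomposition and
discretizes the radii.
\item[--] \S\ref{sec:basic} derives the upper bounds in both theorems
from an $L^2$ estimate and an $L^2\to L^q$ estimate.
\item[--] \S\ref{sec:Q4} reduces the $L^2\to L^q$ estimate to a kernel
bound.
\item[--] \S\ref{sec:proofs} proves the $L^2$ estimate and the kernel
bound.
\item[--] \S\ref{sec:nec} proves Theorem \ref{thm:main} (ii).
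\end{itemize}

\subsection*{Notation}
Constants implicit in $\lc$, $\approx$ and $O(\cdot)$ may depend on $n$,
$J$ and the exponents, and on $E$ where a hypothesis on $E$ or $M_E$ is
used. They never depend on scales or radii. For a function $a$ on $\R$
we put $\widehat a(\tau)=\int a(s)e^{-is\tau}ds$ and $a_j(s)=2^ja(2^js)$.
Upper bounds for $M_E$ are proved for $f\in C_c(\bbH^n)$. By positivity
they extend in the usual way, first to lower semicontinuous $f\ge 0$ and
then to general $f$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The decomposition}
Fix a real $\phi\in C_c^\infty((-\frac14,\frac14))$ with
$\widehat\phi(\tau)=1+O(|\tau|^n)$, and let
$\psi(s)=\phi(s)-\frac12\phi(\frac s2)$. Then $\psi_j=\phi_j-\phi_{j-1}$,
so $\phi_j+\sum_{\ell\ge1}\psi_{j+\ell}$ is the Dirac mass at $0$ for
every $j$. For $j,\ell\ge0$ and $r\in[1,4]$ let $\cA^{j,\ell}_r$ be the
operator with kernel
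\begin{equation}\label{eq:kernel}
K_r(x,u;y,v)=a_j(|x-y|^2-r)\;b_{j+\ell}(u-v+x^\intercal Jy).
\end{equation}
Here $a=\phi$ if $j=0$ and $a=\psi$ otherwise, while $b=\phi$ if
$\ell=0$ and $b=\psi$ otherwise. For $f\in C_c(\bbH^n)$ the substitution
$y=x-\sqrt s\,\omega$ gives
\[
\sum_{\ell\ge0}\cA_r^{j,\ell}f
=c_n\int a_j(s-r)\,s^{n-1}f*\mu_{\sqrt s}\,ds
\]
pointwise, with $c_n>0$. The sum of these expressions over $j\ge 0$ is
$c_nr^{n-1}f*\mu_{\sqrt r}$. Therefore
\begin{equation}\label{eq:decomp}
M_Ef\lc\sum_{j,\ell\ge0}\cM^{j,\ell}f,
\qquad \cM^{j,\ell}f=\sup_{t\in E}|\cA_{t^2}^{j,\ell}f|.
\end{equation}

We shall only use that $a,b\in C_c^\infty((-\frac12,\frac12))$ are real
and satisfy
\begin{equation}\label{eq:moments}
\widehat a(\tau)=O(|\tau|^n)\ \text{ if } j\ge1,\qquad
\widehat b(\tau)=O(|\tau|^n)\ \text{ if } \ell\ge1.
\end{equation}
The operator $2^{-j}\partial_r\cA_r^{j,\ell}$ has the same form, with
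$-a'$ in place of $a$. From now on $\cA_r$ stands for either of the
families $\cA_r^{j,\ell}$ and $2^{-j}\partial_r\cA_r^{j,\ell}$.

\subsection{Discretization}
Fix $0\le\beta\le\gamma\le1$ and let $B_j=\chi(2^{-j})$, with $\chi$ as
in \eqref{eq:char}. Consider the closed dyadic intervals of length
$2^{-j}$ in $[1,4]$ that meet $\{t^2:t\in E\}$, and let $\cZ_j$ be the
set of their left endpoints. Squaring is bi-Lipschitz on $[1,2]$, so
each translate $\cZ=\cZ_j+h$, $0\le h\le2^{-j}$, satisfies
\begin{equation}\label{eq:count}
\#\cZ\lc B_j2^{j\beta},\qquad
\#\{s\in\cZ:2^j|r-s|\le R\}\lc B_jR^\gamma
\end{equation}
for all $r$ and all $R\ge1$. We have
\[
\cM^{j,\ell}f\le\max_{r\in\cZ_j}|\cA^{j,\ell}_rf|
+\int_0^{2^{-j}}\max_{r\in\cZ_j+h}|\partial_r\cA^{j,\ell}_rf|\,dh .
\]
Hence, for $1\le q<\infty$,
\begin{equation}\label{eq:discrete}
\|\cM^{j,\ell}f\|_q\le2\sup\Big(\sum_{r\in\cZ}\|\cA_rf\|_q^q\Big)^{1/q},
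\end{equation}
the supremum being over the translates $\cZ$ and the two families
$\cA_r$.

\subsection{Three standard facts}\label{sec:tools}
\emph{Van der Corput's lemma} \cite[Ch.~VIII, \S1.2]{St}. Let $\Phi$ be
real and smooth on an interval, and let $c>0$. The integral of
$e^{i\Phi}$ over the interval is $O(c^{-1})$ if $\Phi'$ is monotone and
$|\Phi'|\ge c$. It is $O(c^{-1/2})$ if $|\Phi''|\ge c$. The constants
are absolute.

\smallskip
\emph{The weak Young inequality} \cite[Theorem 6.36]{Fo}. Let
$2<q<\infty$ and let $k\ge0$ be a symmetric function on $\cZ\times\cZ$.
If $\#\{s:k(r,s)>\alpha\}\le B\alpha^{-q/2}$ for all $r$ and all
$\alpha>0$, then
\begin{equation}\label{eq:young}
\sum_{r,s\in\cZ}k(r,s)|c_r||c_s|\lc B^{2/q}\|c\|_{\ell^{q'}}^2 .
\end{equation}

\smallskip
\emph{Bourgain's interpolation lemma} (\cite{Bo}; see also the appendix
of \cite{CSWW}). Let $1\le p_i,q_i\le\infty$ and $\alpha_0,\alpha_1>0$.
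Suppose that the sublinear operators $T_j$ satisfy
\[
\|T_j\|_{p_0\to q_0}\le C_02^{j\alpha_0},\qquad
\|T_j\|_{p_1\to q_1}\le C_12^{-j\alpha_1}.
\]
Put $\vartheta=\frac{\alpha_0}{\alpha_0+\alpha_1}$ and
$(\frac1p,\frac1q)=(1-\vartheta)(\frac1{p_0},\frac1{q_0})
+\vartheta(\frac1{p_1},\frac1{q_1})$. Then $f\mapsto\sum_j|T_jf|$ has
restricted weak type $(p,q)$ with constant
$O(C_0^{1-\vartheta}C_1^\vartheta)$. This lemma is needed only for
Theorem \ref{thm:end}.

\section{Basic estimates}\label{sec:basic}

It is convenient to express all bounds in terms of
\[
\La=2^{j+\ell/2}.
\]
By \eqref{eq:kernel} we have $|K_r|\lc\La^2$. The integrals of $|K_r|$
in $(y,v)$ and in $(x,u)$ are $O(1)$, as one sees by integrating the
central variable first. Thus
\begin{equation}\label{eq:trivial}
\|\cA_r\|_{1\to1}+\|\cA_r\|_{\infty\to\infty}\lc1,\qquad
\|\cA_r\|_{1\to\infty}\lc\La^2 .
\end{equation}
The following bound is proved in \S\ref{sec:L2}.

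\begin{prop}\label{prop:L2}
For $r\in[1,4]$ we have
$\|\cA_r\|_{2\to2}\lc2^{-j(n-\frac12)}2^{-\ell(n-1)}$.
\end{prop}

The right side equals $2^{-\ell(2n-3)/4}\La^{-(2n-1)/2}$. Since $n\ge2$,
we obtain
\begin{equation}\label{eq:L2}
\|\cA_r\|_{2\to2}\lc2^{-\ell/4}\La^{-\frac{2n-1}2}.
\end{equation}

\begin{prop}\label{prop:basic}
For $j,\ell\ge0$,
\begin{subequations}
\begin{align}
\|\cM^{j,\ell}\|_{\infty\to\infty}&\lc1,\label{eq:a}\\
\|\cM^{j,\ell}\|_{1\to\infty}&\lc\La^2,\label{eq:b}\\
\|\cM^{j,\ell}\|_{1\to1}&\lc B_j\La^\beta,\label{eq:c}\\
\|\cM^{j,\ell}\|_{2\to2}&\lc B_j2^{-\ell/4}\La^{-\frac{2n-1-\beta}2}.
\label{eq:d}
\end{align}
\end{subequations}
\end{prop}

\begin{proof}
The first two estimates hold because the bounds for $K_r$ are uniform in
$r$. For the other two, insert \eqref{eq:trivial} or \eqref{eq:L2} into
\eqref{eq:discrete} and use $\#\cZ\lc B_j\La^\beta$ and $B_j\ge1$.
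\end{proof}

One more estimate is needed to reach $Q_{4,\gamma}$. It is proved in
\S\ref{sec:Q4}.

\begin{prop}\label{prop:ST}
Let $q_\gamma=2(n+\gamma)/n$. For $j,\ell\ge0$,
\begin{equation}\label{eq:e}
\|\cM^{j,\ell}\|_{2\to q_\gamma}
\lc B_j2^{-\ell/6}\La^{1-\frac{2n+1}{q_\gamma}}.
\end{equation}
\end{prop}

Note that $2\le q_\gamma\le3$, so the exponent of $\La$ is negative. We
interpolate the following pairs of estimates, with weight $\vartheta$ on
the second member. In each row $\vartheta$ is chosen so that the powers
of $\La$ cancel.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\text{estimates}&\vartheta&(\frac1p,\frac1q)\\ \hline
\eqref{eq:c},\ \eqref{eq:d}&\frac{2\beta}{2n-1+\beta}&Q_{2,\beta}\\
\eqref{eq:b},\ \eqref{eq:d}&\frac{4}{2n+3-\beta}&Q_{3,\beta}\\
\eqref{eq:b},\ \eqref{eq:e}&\frac{4(n+\gamma)}{2n^2+3n+2\gamma}
&Q_{4,\gamma}
\end{array}
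\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
First, $\chi(\delta)\lc_\eps\delta^{-\eps}$ for $0<\eps<1$. For the
first term in \eqref{eq:char}, and for intervals with
$|I|\ge\delta^{1-\eps}$ in the second, this follows from the definitions
of $\beta$ and $\gamma$. For shorter intervals,
$N(E\cap I,\delta)\le2\delta^{-\eps}$. Thus $B_j\lc_\eps2^{j\eps}$.

We linearize the supremum and use the Riesz--Thorin theorem. By
\eqref{eq:a} and \eqref{eq:table}, the bound
$\|\cM^{j,\ell}\|_{p\to q}\lc B_j$ holds at the four vertices, and so on
all of $\cR(\beta,\gamma)$. A point in the interior of
$\cR(\beta,\gamma)$, or on the open segment $(Q_1,Q_{2,\beta})$, is a
convex combination of a point of $\cR(\beta,\gamma)$ and
$(\frac12,\frac12)$, with positive weight on the latter. Interpolation
with \eqref{eq:d} gives
$\|\cM^{j,\ell}\|_{p\to q}\lc B_j2^{-c(j+\ell)}$ at such a point, for
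some $c>0$. We can therefore sum in \eqref{eq:decomp}. The bound at
$Q_1$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Now $B_j\lc1$. If $\beta=0$, then $E$ is finite and $M_E$ is bounded at
$Q_{2,0}=(1,1)$. In every other case of \eqref{eq:table} we have
$0<\vartheta<1$, and we apply Bourgain's lemma to
$\sum_j\cM^{j,\ell}$ with $\ell$ fixed. The powers of $2^{\ell/2}$
contained in $\La$ cancel, so the restricted weak type constant is
$O(2^{-\vartheta\ell/6})$. Since $q>1$, the space $L^{q,\infty}$ is
normable and we may sum in $\ell$.

This proves restricted weak type at the vertices. Both coordinates
decrease strictly along the list $Q_{2,\beta}$, $Q_{3,\beta}$,
$Q_{4,\gamma}$, $Q_1$, except that $Q_{3,0}=Q_{4,0}$. Also $p\le q$ on
$\cR(\beta,\gamma)$. The Marcinkiewicz theorem therefore gives strong
type on the open edges, and a further interpolation gives the interior.
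\end{proof}

\section{\texorpdfstring{Estimates at $Q_{4,\gamma}$}{Estimates at Q4}}
\label{sec:Q4}

Proposition \ref{prop:ST} rests on the following kernel bound, which is
proved in \S\ref{sec:disp}.

\begin{prop}\label{prop:disp}
For all $r,s\in[1,4]$,
\[
\|\cA_r\cA_s^*\|_{1\to\infty}\lc\La^2(1+2^j|r-s|)^{-n}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:ST}]
If $\gamma=0$, then $\beta=0$ and the claim follows from \eqref{eq:d}.
Let $\gamma>0$ and $q=q_\gamma$, so that $n(1-\frac2q)=\frac{2\gamma}q$.
By \eqref{eq:L2} we have
$\|\cA_r\cA_s^*\|_{2\to2}\lc2^{-\ell/2}\La^{1-2n}$. Interpolation with
Proposition \ref{prop:disp} gives
\[
\|\cA_r\cA_s^*\|_{q'\to q}\lc2^{-\ell/q}\La^{2-\frac{4n+2}q}k(r,s),
\qquad k(r,s)=(1+2^j|r-s|)^{-2\gamma/q}.
\]
By \eqref{eq:count},
$\#\{s\in\cZ:k(r,s)>\alpha\}\lc B_j\alpha^{-q/2}$ for $0<\alpha<1$, and
this set is empty for $\alpha\ge1$. So \eqref{eq:young} yields
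\begin{align*}
\Big\|\sum_{s\in\cZ}\cA_s^*g_s\Big\|_2^2
&=\sum_{r,s\in\cZ}\langle\cA_r\cA_s^*g_s,g_r\rangle\\
&\lc B_j^{2/q}2^{-\ell/q}\La^{2-\frac{4n+2}q}
\Big(\sum_{s\in\cZ}\|g_s\|_{q'}^{q'}\Big)^{2/q'}.
\end{align*}
As $q\le3$, duality and \eqref{eq:discrete} give \eqref{eq:e}.
\end{proof}

\section{Proofs of Propositions \ref{prop:L2} and \ref{prop:disp}}
\label{sec:proofs}

\subsection{\texorpdfstring{The $L^2$ estimate}{The L2 estimate}}
\label{sec:L2}
For $\kappa>0$ and $\operatorname{Re}z\ge0$ define, on Schwartz
functions on $\C$,
\[
G_zF(x)=\int_\C e^{-z|x-y|^2+\kappa(x\bar y-\bar xy)}F(y)\,dy,
\]
where $dy$ is area measure.

\begin{lem}\label{lem:mehler}
There is an orthonormal basis of $L^2(\C)$ consisting of Schwartz
functions $F$, each of which satisfies, for some integer $m\ge0$,
\begin{equation}\label{eq:eigen}
G_zF=\frac\pi{z+\kappa}\Big(\frac{z-\kappa}{z+\kappa}\Big)^mF
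\qquad\text{for all $z$ with } \operatorname{Re}z\ge0.
\end{equation}
\end{lem}

\begin{proof}
For $\xi,\eta\in\C$ put
$F_{\xi,\eta}(x)=\exp(-\kappa|x|^2+\xi x+\eta\bar x-\frac{\xi\eta}{2\kappa})$.
We apply the Gaussian integral
$\int_\C e^{-\zeta|y|^2+Py+Q\bar y}dy=\frac\pi\zeta e^{PQ/\zeta}$, valid
for $\operatorname{Re}\zeta>0$, with
\[
\zeta=z+\kappa,\qquad P=(z-\kappa)\bar x+\xi,\qquad Q=(z+\kappa)x+\eta .
\]
Writing $\rho=\frac{z-\kappa}{z+\kappa}$ and using
$\frac1{z+\kappa}=\frac{1-\rho}{2\kappa}$, we find
\[
G_zF_{\xi,\eta}=\frac\pi{z+\kappa}F_{\xi,\rho\eta}.
\]
Hence $\partial_\xi^l\partial_\eta^mF_{\xi,\eta}|_{\xi=\eta=0}$
satisfies \eqref{eq:eigen}. This function is $e^{-\kappa|x|^2}$ times a
polynomial that equals $x^l\bar x^m$ up to terms of lower degree. As
$l,m$ vary, these functions span all polynomial multiples of
$e^{-\kappa|x|^2}$, a dense subspace of $L^2(\C)$. Functions with
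different $m$ are orthogonal, because they belong to different
eigenvalues of the self-adjoint operator $G_{2\kappa}$. It remains to
orthonormalize for each fixed $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
Let $T_\la$ be the operator on $L^2(\R^{2n})$ with kernel
$a_j(|x-y|^2-r)e^{i\la x^\intercal Jy}$. Plancherel's theorem in the
central variable gives
\begin{equation}\label{eq:planch}
\|\cA_r\|_{2\to2}\le
\sup_{\la\ne0}|\widehat b(2^{-j-\ell}\la)|\,\|T_\la\|_{2\to2}.
\end{equation}
Fix $\la\ne0$. By the normal form of a skew-symmetric matrix, there is
an isometric identification of $\R^{2n}$ with $\C^n$ in which
\[
i\la x^\intercal Jy=\sum_{\nu=1}^n
\kappa_\nu(x_\nu\bar y_\nu-\bar x_\nu y_\nu),
\qquad \kappa_\nu\approx|\la| .
\]
Write
$a_j(|x-y|^2-r)=\frac1{2\pi}\int\widehat a(2^{-j}\tau)
e^{-ir\tau}e^{i\tau|x-y|^2}d\tau$ and apply Lemma \ref{lem:mehler} in
each coordinate with $z=-i\tau$. For this $z$ we have
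$\frac{z-\kappa}{z+\kappa}=-e^{2i\arctan(\tau/\kappa)}$. By Fubini's
theorem, $T_\la$ is diagonal in the tensor product basis. Its
eigenvalues are $\pm\frac{\pi^{n-1}}2\int e^{i\Phi}W\,d\tau$, where
\[
\Phi(\tau)=-r\tau+\sum_{\nu=1}^n2m_\nu\arctan\frac\tau{\kappa_\nu},
\qquad
W(\tau)=\widehat a(2^{-j}\tau)\prod_{\nu=1}^n\frac1{\kappa_\nu-i\tau},
\]
and $m_1,\dots,m_n\ge0$. We estimate them uniformly in the $m_\nu$.

If $j=0$, then $\|T_\la\|_{2\to2}\lc\|W\|_1\lc|\la|^{-n}$. For
$\ell\ge1$, \eqref{eq:moments} and \eqref{eq:planch} then give
$\|\cA_r\|_{2\to2}\lc2^{-\ell n}$. The case $j=\ell=0$ follows from
\eqref{eq:trivial}.

Let $j\ge1$. We have $\Phi'=g-r$, where for $\tau>0$
\[
g(\tau)=\sum_{\nu=1}^n\frac{2m_\nu\kappa_\nu}{\kappa_\nu^2+\tau^2}\ge0,
\qquad
-g'(\tau)\approx\frac{\tau}{\la^2+\tau^2}\,g(\tau).
\]
Let $R>0$. Since $g$ is monotone, any subinterval of $[R,2R]$ splits
into an interval where $g>\frac12$ and an interval where $g\le\frac12$.
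On the first, $|\Phi''|\gc R(R+|\la|)^{-2}$. On the second, $\Phi'$ is
monotone and $|\Phi'|\ge\frac12$, since $r\ge1$. By van der Corput's
lemma, the integral of $e^{i\Phi}$ over the subinterval is bounded by a
constant times
\[
(R+|\la|)R^{-1/2}+\min\{1,R\}\le2(R+|\la|)R^{-1/2}.
\]
The same holds in $[-2R,-R]$, as $\Phi$ is odd. For $|\tau|\approx R$,
\eqref{eq:moments} implies
\[
|W(\tau)|+R|W'(\tau)|\lc(R+|\la|)^{-n}\min\{1,(2^{-j}R)^n\}.
\]
Integrating by parts on each dyadic interval, we obtain
\begin{align*}
\|T_\la\|_{2\to2}
&\lc\sum_{R\in2^{\mathbb Z}}(R+|\la|)^{1-n}R^{-1/2}\min\{1,(2^{-j}R)^n\}\\
&\lc2^{-j/2}\min\{2^{-j(n-1)},|\la|^{1-n}\}.
\end{align*}
Insert this into \eqref{eq:planch}. For $\ell=0$ use the first term of
the minimum. For $\ell\ge1$ use the second, together with
$|\widehat b(\tau)|\lc|\tau|^{n-1}$.
\end{proof}

\subsection{The kernel estimate}\label{sec:disp}
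If $e_1,e_2\in\R^{2n}$ are orthonormal, then the image of $\mu$ under
$\omega\mapsto\xi=(e_1\cdot\omega,e_2\cdot\omega)$ has the density
\begin{equation}\label{eq:arch}
D(\xi)=\tfrac{n-1}\pi(1-|\xi|^2)^{n-2}\,\mathbf 1_{\{|\xi|<1\}}.
\end{equation}
Indeed, the fiber over $\xi$ is a sphere of dimension $2n-3$ and radius
$(1-|\xi|^2)^{1/2}$, and the coarea factor is $(1-|\xi|^2)^{-1/2}$. The
polynomial in \eqref{eq:arch} vanishes to order $n-2$ on the unit
circle. Hence the distributional derivative $\partial_{\xi_1}^{n-2}D$ is
a bounded function.

\begin{proof}[Proof of Proposition \ref{prop:disp}]
The kernel of $\cA_r\cA_s^*$ at $(x,u;\tilde x,\tilde u)$ is
\[
\cK=\iint K_r(x,u;y,v)K_s(\tilde x,\tilde u;y,v)\,dy\,dv .
\]
The first factor is $O(\La^2)$ and the second has $L^1$ norm $O(1)$, so
$|\cK|\lc\La^2$. We may therefore assume $|r-s|\ge2^{2-j}$, which forces
$j\ge1$. Put $w=x-\tilde x$. Wherever the integrand is nonzero,
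\[
|r-s|-2^{-j}\le\big||x-y|^2-|\tilde x-y|^2\big|\le6|w| .
\]
So we may also assume $|w|\gc|r-s|$.

Substitute $y=\tilde x+\rho\omega$ with $\rho>0$ and
$\omega\in S^{2n-1}$, and $v=\tilde u+\tilde x^\intercal Jy-h$. The
second factor becomes $a_j(\rho^2-s)b_{j+\ell}(h)$. It is independent of
$\omega$, has $L^1$ norm $O(1)$, and vanishes unless $\rho\approx1$.
Thus it suffices to bound the average in $\omega$ of the first factor,
\[
S=\int a_j(c_1-2\rho\,w\cdot\omega)\;
b_{j+\ell}(c_2-\rho\,Jw\cdot\omega)\,d\mu(\omega),
\]
uniformly for $\rho\approx 1$. Here $c_1=|w|^2+\rho^2-r$ and
$c_2=u-\tilde u+h+w^\intercal J\tilde x$ do not depend on $\omega$.

The vectors $w$ and $Jw$ are orthogonal because $J$ is skew-symmetric,
and they have comparable lengths because $J$ is invertible. By
\eqref{eq:arch},
\[
S=\int_{\R^2}a_j(c_1-d_1\xi_1)\,b_{j+\ell}(c_2-d_2\xi_2)\,D(\xi)\,d\xi,
\]
where $d_1=2\rho|w|$ and $d_2=\rho|Jw|$ are comparable to $|w|$. By
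\eqref{eq:moments}, $a$ is the derivative of order $n-2$ of a function
$A\in C_c^\infty(\R)$. Integrating by parts $n-2$ times in $\xi_1$ gives
\[
|S|\le(2^jd_1)^{2-n}\,\|\partial_{\xi_1}^{n-2}D\|_\infty\,
\frac{\|A\|_1\|b\|_1}{d_1d_2}
\lc2^{2j}(2^j|w|)^{-n}.
\]
Since $2^j\le\La$ and $|w|\gc|r-s|$, the proposition follows.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

Let $\beta=\dimM E$ and $\gamma=\dimqA E$, and suppose that
$M_E:L^p\to L^q$ is bounded. Testing on the sum of $N$ widely separated
central translates of a bump function gives $N^{1/q}\lc N^{1/p}$. Hence
\begin{equation}\label{eq:n1}
\tfrac1q\le\tfrac1p .
\end{equation}
Two more examples give the other three edges. In both we use that
$f*\mu_t(x,u)$ is the average of $f(y,u+x^\intercal Jy)$ over the points
$y=x-t\omega$. The letter $C$ denotes a large constant depending only on
$J$.

\subsection{\texorpdfstring{The edge from $Q_{2,\beta}$ to
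$Q_{3,\beta}$}{The edge from Q2 to Q3}}
As in \cite{RSS}, take for $f$ the indicator of the open ball of radius
$C\delta$ about the origin of $\R^{2n+1}$. Suppose that
$||x|-t|<\delta/2$ and $|u|\le\delta$. If $|\omega-x/|x||\le\delta$,
then $y=x-t\omega$ and $u+x^\intercal Jy$ are $O(\delta)$. Thus
$f*\mu_t\gc\delta^{2n-1}$ on a set of measure $\approx\delta^2$. These
sets are disjoint as $t$ runs through a maximal $\delta$-separated
subset of $E$, so
\[
\delta^{2n-1}\big(\delta^2N(E,\delta)\big)^{1/q}\lc\delta^{(2n+1)/p}.
\]
By the definition of $\beta$ this implies
\begin{equation}\label{eq:n2}
\tfrac{2n+1}p\le2n-1+\tfrac{2-\beta}q .
\end{equation}

\subsection{\texorpdfstring{The two edges through
$Q_{4,\gamma}$}{The two edges through Q4}}
The next example has the scaling of the Knapp type example in
\cite[\S6.3]{RSS}. The sets are chosen differently and work for every
$J$. The test set is a $\delta$-neighborhood of a piece of one
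horizontal sphere.

\begin{lem}\label{lem:knapp}
If $I$ meets $E$ and $|I|\ge\delta$, then
\[
N(E\cap I,\delta)^{1/q}\lc
\delta^{\frac2p-\frac{2n+1}q}\,(|I|/\delta)^{n(1-\frac1p-\frac1q)}.
\]
\end{lem}

\begin{proof}
Put $L=|I|$ and $\sigma=(\delta/L)^{1/2}$, so that
$\delta\le\sigma^2\le1$. Choose a $J$-invariant two-dimensional subspace
$V\subset\R^{2n}$. Then $V^\perp$ is also invariant, and we write
$x=x'+x''$ with $x'\in V$ and $x''\in V^\perp$. Fix $y_0\in V$ with
$|y_0|\in I$. Let $Y$ be the set of $(y,v)$ with
\[
|y'-y_0|<C\sigma^2,\quad |y''|<C\sigma,\quad
\big||y|^2-|y_0|^2\big|<C\delta,\quad |v|<C\delta .
\]
For $t\in I$ let $X_t$ be the set of $(x,u)$ with
\[
|x'|\le3L,\quad |x''|\le\sigma L,\quad
\big||x'-y_0|-t\big|<\tfrac\delta2,\quad
|u+x^\intercal Jy_0|\le\delta .
\]
In $Y$, for fixed $y''$, the point $y'$ lies in a sector of angle
$O(\sigma^2)$ and $|y'|^2$ lies in an interval of length $O(\delta)$. In
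$X_t$, the point $x'$ ranges over a set of area $\gc\delta L$, because
the circle $|x'-y_0|=t$ passes within distance $L$ of the origin.
Therefore
\[
|Y|\lc\delta^2\sigma^{2n},\qquad
|X_t|\gc\delta^2L(\sigma L)^{2n-2}=\delta^{2n+1}\sigma^{-2n}.
\]

Let $(x,u)\in X_t$. Consider the points
$\omega=(1-|\omega''|^2)^{1/2}e+\omega''$ of the sphere, where
$|\omega''|\le\sigma$ and $e\in V$ is a unit vector within $\sigma^2$ of
$(x'-y_0)/|x'-y_0|$. They form a set of $\mu$-measure
$\approx\sigma^{2n}$. For such $\omega$ put $y=x-t\omega$ and
$\eta=y-y_0$. Then $|\eta'|\le5\sigma^2$ and $|\eta''|\le3\sigma$. Since
$V$ and $V^\perp$ are $J$-invariant,
\[
|x\cdot\eta|+|x^\intercal J\eta|
\lc|x'||\eta'|+|x''||\eta''|\lc L\sigma^2=\delta .
\]
Using also $|x''|^2\le\delta$, we get
\begin{align*}
|y|^2-|y_0|^2&=t^2-|x'-y_0|^2-|x''|^2+2x\cdot\eta=O(\delta),\\
u+x^\intercal Jy&=(u+x^\intercal Jy_0)+x^\intercal J\eta=O(\delta).
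\end{align*}
So $(y,u+x^\intercal Jy)\in Y$ if $C$ is large, and hence
$\mathbf 1_Y*\mu_t\gc\sigma^{2n}$ on $X_t$. The sets $X_t$ are disjoint
for $t$ in a maximal $\delta$-separated subset of $E\cap I$. We conclude
that
\[
\sigma^{2n}\big(N(E\cap I,\delta)\,\delta^{2n+1}\sigma^{-2n}\big)^{1/q}
\lc(\delta^2\sigma^{2n})^{1/p},
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Taking $|I|=\delta\to0$ in Lemma \ref{lem:knapp} gives
\begin{equation}\label{eq:n3}
\tfrac2p\le\tfrac{2n+1}q .
\end{equation}
If $q=\infty$, this forces $(\frac1p,\frac1q)=Q_1$, so let $q<\infty$.
For $|I|\ge\delta^\theta$ we have
\begin{equation}\label{eq:theta}
\delta^{-1}\le(|I|/\delta)^{1/(1-\theta)}.
\end{equation}
Lemma \ref{lem:knapp} and \eqref{eq:n3} now show that, for
$0\le\theta<1$,
\[
\tfrac1q\,\dimAt E\le n\big(1-\tfrac1p-\tfrac1q\big)
+\tfrac1{1-\theta}\big(\tfrac{2n+1}q-\tfrac2p\big).
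\]

Suppose that $E$ is quasi-Assouad regular and $\beta>0$. Letting
$\theta$ decrease to $1-\beta/\gamma$, we obtain
\begin{equation}\label{eq:n4}
\tfrac\gamma q\le n\big(1-\tfrac1p-\tfrac1q\big)
+\tfrac\gamma\beta\big(\tfrac{2n+1}q-\tfrac2p\big).
\end{equation}
Substitution shows that all four vertices satisfy \eqref{eq:n1},
\eqref{eq:n2}, \eqref{eq:n4} and \eqref{eq:n3}, and that equality holds
on the edges $Q_1Q_{2,\beta}$, $Q_{2,\beta}Q_{3,\beta}$,
$Q_{3,\beta}Q_{4,\gamma}$ and $Q_{4,\gamma}Q_1$, respectively. These
four inequalities therefore define $\cR(\beta,\gamma)$.

If $\beta=0$, then \eqref{eq:theta} and
$N(E\cap I,\delta)\le N(E,\delta)$ show that $\gamma=0$. In this case
$\cR(0,0)$ is the triangle defined by \eqref{eq:n1}, \eqref{eq:n2} and
\eqref{eq:n3}. In both cases $(\frac1p,\frac1q)\in\cR(\beta,\gamma)$.
\end{proof}

\end{document}
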